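\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\II}{\mathcal I}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Lnk}{\mathrm{Lnk}}
\renewcommand{\subset}{\subseteq}

\title[Independent sets in weakly expanding hypergraphs]{Asymptotically Enumerating Independent Sets\\ in Weakly Expanding Regular Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arras, Garbe, and Joos used the cluster expansion to count independent sets in $r$-regular $k$-partite $k$-uniform hypergraphs of at least logarithmic degree and nearly maximal expansion. We show that the method works for every sufficiently large $r$ under a much weaker stability condition. For linear hypergraphs, expansion by a factor of $1+O(\log r/r)$ suffices for convergence, and this is optimal up to the constant.

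The main tool is a container lemma for vertex covers. It also shows that a linear $r$-regular $k$-uniform hypergraph on $N$ vertices has at most $2^{(1-1/k+O(1/r))N}$ independent sets. This is the order of the error term conjectured by Cohen, Perkins, Sarantis, and Tetali.
\end{abstract}

\maketitle

\section{Introduction}

Korshunov and Sapozhenko~\cite{KS} proved that the $r$-dimensional hypercube has $(1+o(1))\,2\sqrt e\cdot 2^{2^{r-1}}$ independent sets. Behind this formula lies the fact that a typical independent set almost avoids one of the two partition classes. Sapozhenko's graph containers~\cite{Sap} show that large deviations from this picture are rare. Jenssen and Perkins~\cite{JP} combined them with the cluster expansion, which accounts for the small deviations to any precision.

Little of the structure of the cube is needed for this. Jenssen, Keevash, and Perkins~\cite{JKP} applied polymer models to bipartite expanders. Jenssen, Perkins, and Potukuchi~\cite{JPP} then handled all $r$-regular bipartite graphs in which every set $S$ comprising at most half of a class satisfies $|N(S)|\ge(1+K\log^2r/r)|S|$. See~\cite{CEGK,HP,JMP} for later work on graphs.

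Arras, Garbe, and Joos~\cite{AGJ} took the method to $k$-partite hypergraphs. They assume that the degree is at least logarithmic and that neighbourhoods of small sets are almost as large as the degree permits, and they ask how far such conditions can be relaxed. For linear hypergraphs, we determine the order of the expansion that is needed for convergence. Our results also contain their theorem in the non-linear case.

Throughout, $G$ is an $r$-regular $k$-uniform hypergraph (\emph{$k$-graph}) with vertex set $V$, where $k\ge2$. We write $\II(G)$ for the family of \emph{independent} sets, those that contain no edge. Their complements are the \emph{covers} of $G$. The \emph{codegree} $a(u,v)$ of two distinct vertices is the number of edges containing both, $\Delta$ is the maximum codegree, and $G$ is \emph{linear} if $\Delta=1$. We put $\gamma_k=2^{k-1}/(2^{k-1}-1)$.

Suppose that $G$ is \emph{$k$-partite}, so $V$ has a partition $\ZZ$ into $k$ classes, each meeting every edge exactly once. For $S\subset Z\in\ZZ$, let $N(S)$ be the set of vertices outside $Z$ that share an edge with a vertex of $S$. Let $\tau(S)$ be the minimum size of a subset of $N(S)$ that meets every edge meeting $S$. For graphs, $\tau(S)=|N(S)|$.

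\begin{definition}
Let $G$ be an $r$-regular $k$-partite $k$-graph with classes of order $n$. We consider the following properties.\smallskip

\begin{tabular}{ll}
$\Stab(\eps)$: & Every $I\in\II(G)$ satisfies $|I|\le(k-1)n-\eps|I\cap Z|$ for some $Z\in\ZZ$.\\
$\Lnk(\beta)$: & Every vertex $v$ satisfies $\tau(\{v\})\ge\beta r$.\\
$\Loc(\alpha,s)$: & Every $S\subset Z\in\ZZ$ with $|S|\le s$ satisfies $|N(S)|\ge(k-1-\alpha)r|S|$.\\
$\Reg(t)$: & $r\ge\frac1t\log_{\gamma_k}n$.
\end{tabular}
\end{definition}

Every such $G$ satisfies $\Stab(0)$, and every linear one satisfies $\Lnk(1)$. For $k=2$, property $\Stab(\eps)$ follows from $|N(S)|\ge(1+\eps)|S|$ for all $S\subset Z\in\ZZ$ with $|S|\le n/2$, because an independent set contains at most half of some class.

In this language, the main theorem of~\cite{AGJ} assumes that $k\ge3$ and that, for some fixed $t\in\NN$ and $\beta>0$,
\begin{equation}\label{eq:AGJ}
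\begin{gathered}
G\text{ satisfies }\Reg(t),\ \Loc(\alpha_{k,t},r)\text{ and }\Loc(1-\beta,\beta n/r),\\
\text{and every $I\in\II(G)$ meets some class in $o(n)$ vertices.}
\end{gathered}
\end{equation}
Here $\alpha_{k,t}\le e^{-2t}/2$ is an explicit constant. These conditions force $\tau(S)/|S|$ to be of order $r$ for all sets of size up to $\beta n/r$. Our main result (Theorem~\ref{thm:main}) requires only $\Lnk(\beta)$ and $\Stab(\eps)$ with $\eps$ of order $(\Delta+\log r)/r$. So $\tau(S)/|S|$ may be close to $1$, and $r$ may be constant. One consequence is the following closed formula.

\begin{theorem}\label{thm:closed}
For every $k\ge2$ there is $K>0$ such that, for all $\lambda,\delta,\rho>0$ and all sufficiently large $n$, the following holds. Let $G$ be a linear $r$-regular $k$-partite $k$-graph with classes of order $n$, in which any two vertices of the same class have at most $\lambda$ common neighbours. If $r\ge(\frac12+\delta)\log_{\gamma_k}n$ and $G$ satisfies $\Stab(K\log r/r)$, then
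\[
|\II(G)|=(1\pm\rho)\cdot k\cdot2^{(k-1)n}\cdot\exp(n\gamma_k^{-r}).
\]
\end{theorem}

This formula was proved in~\cite{AGJ} for linear hypergraphs satisfying~\eqref{eq:AGJ} with $t=1$. Theorem~\ref{thm:closed} also covers the hypercube itself, whose expansion is only $1+\Theta(r^{-1/2})$.

Our container lemma needs neither expansion nor a partition, and it yields a general upper bound.

\begin{theorem}\label{thm:upper}
For every $k\ge2$ there is $K>0$ such that every $r$-regular $k$-graph $G$ with $N$ vertices and maximum codegree $\Delta$ satisfies
\[
\log_2|\II(G)|\le\Big(\frac{k-1}k+\frac{K\Delta}r\Big)N.
\]
\end{theorem}

For linear hypergraphs, Balobanov and Shabanov~\cite{BS} obtained the error term $r^{-1/k+o(1)}$ in place of $K/r$. Cohen, Perkins, Sarantis, and Tetali~\cite{CPST} obtained $O(r^{-1/(k-1)})$ under an additional local assumption. They conjectured the error term $(\log_2k)/(kr)$, and their examples show that the order $1/r$ cannot be improved. (The conjecture needs at least an exponentially small correction~\cite{SSS}.) Without a codegree bound, the extremal problem was recently solved by Chang, Fang, Gao, and Yang~\cite{CFGY}, and for $k\ge3$ the exponential rate is then larger.

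Section~\ref{sec:statement} states the main theorem and derives Theorem~\ref{thm:closed}, and Section~\ref{sec:tools} collects tools. Section~\ref{sec:proof} reduces the main theorem to a bound on polymer weights. In Section~\ref{sec:KP} we deduce this bound and Theorem~\ref{thm:upper} from the container lemma, which is proved in Section~\ref{sec:container}. The appendix contains the example showing optimality.

\section{Statement of the main theorem}\label{sec:statement}

\subsection{Cluster expansion}
A \emph{polymer model} consists of a finite family $\PP$ of sets, weights $w(S)\ge0$, and a symmetric \emph{compatibility} relation $\sim$ with $S\nsim S$ for all $S\in\PP$. Its \emph{partition function} $\Xi$ is the sum of $\prod_{S\in\mathcal S}w(S)$ over all families $\mathcal S$ of pairwise compatible polymers.

For a tuple $\Gamma=(S_1,\dots,S_j)$ of polymers, let $H_\Gamma$ be the graph on $[j]$ that joins distinct $i,i'$ when $S_i\nsim S_{i'}$. We call $\Gamma$ a \emph{cluster} if $H_\Gamma$ is connected, and we put
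\[
\|\Gamma\|=\sum_{i=1}^j|S_i|,\qquad w(\Gamma)=\frac1{j!}\sum_F(-1)^{|E(F)|}\prod_{i=1}^jw(S_i),
\]
where $F$ ranges over the connected spanning subgraphs of $H_\Gamma$. The series $\sum_\Gamma w(\Gamma)$ is the \emph{cluster expansion}. If it converges absolutely, its value is $\log\Xi$; see~\cite[Chapter~5]{FV}.

\subsection{Polymer model}
We use the model of~\cite{AGJ}. For a class $Z$, let $Z_2$ be the graph on $Z$ in which two vertices are adjacent if they have a common neighbour. A non-empty set $S\subset Z$ is \emph{$2$-linked} if $Z_2[S]$ is connected. For any $S\subset Z$, let $w(S)$ be the probability that $S\cup J$ is independent, where $J$ is a uniformly random subset of $V\setminus Z$. Thus
\begin{equation}\label{eq:weight}
|\{I\in\II(G):I\cap Z=S\}|=2^{(k-1)n}w(S),
\end{equation}
and $w(S)$ is the product of the weights of the components of $Z_2[S]$.

Let $\PP_{Z,b}$ consist of the $2$-linked subsets of $Z$ of size at most $b$, with $S\sim S'$ if $N(S)\cap N(S')=\emptyset$. We write $\Xi_{Z,b}$ for the partition function, and
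\[
\Lambda_{Z,b}(m)=\sum_{\|\Gamma\|\le m}w(\Gamma)
\]
for the truncated cluster expansion. The latter does not depend on $b$ once $b\ge m$.

\subsection{Main theorem}
Throughout, we abbreviate $\eps_*=\min\{\eps,1\}$.

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $0<\beta\le1$ there are $c,K>0$ with the following property. Let $G$ be an $r$-regular $k$-partite $k$-graph with $r\ge K$, classes of order $n$, and maximum codegree $\Delta$. Suppose that $G$ satisfies $\Lnk(\beta)$ and $\Stab(\eps)$, where
\begin{equation}\label{eq:eps}
\eps\ge K\,\frac{\Delta+\log r}r,
\end{equation}
and put $b=n/(10(1+\eps))$. Then the cluster expansion of each $\log\Xi_{Z,b}$ converges absolutely, and for every integer $m\ge0$,
\[
|\II(G)|=\big(1\pm e^{-c\eps_*n}\big)\cdot2^{(k-1)n}\cdot\sum_{Z\in\ZZ}\exp\Big(\Lambda_{Z,b}(m)\pm ne^{-c\eps_*(m+r)}\Big).
\]
\end{theorem}

Note that $\eps=2K$ satisfies~\eqref{eq:eps} whatever the codegrees are. Taking $m=0$ shows that $|\II(G)|=(1+o(1))\,k\,2^{(k-1)n}$ as soon as $\eps_*r\ge(2/c)\log n$. At smaller logarithmic degrees, a local condition gives the truncation point of~\cite{AGJ}.

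\begin{theorem}\label{thm:trunc}
For every $k\ge2$ there is $K\ge1$ such that the following holds for all $t\in\NN$, $0\le\alpha\le\frac12$, $0<t'<(1-\alpha)(t+1)$, $\rho>0$, and all sufficiently large $n$. Let $G$ be an $r$-regular $k$-partite $k$-graph with classes of order $n$. If $G$ satisfies $\Reg(t')$, $\Stab(\eps)$ and $\Loc(\alpha,Kt/\eps_*)$ for some $\eps$ obeying~\eqref{eq:eps}, then
\[
|\II(G)|=(1\pm\rho)\cdot2^{(k-1)n}\cdot\sum_{Z\in\ZZ}\exp\big(\Lambda_{Z,t}(t)\big).
\]
\end{theorem}

This contains~\cite[Theorem~2.1]{AGJ}, which derives the same formula from~\eqref{eq:AGJ}. Indeed, assume~\eqref{eq:AGJ}, so that $r\to\infty$, and $r\le\sqrt{2n}$ by~\cite[Lemma~3.1]{AGJ}. Given $I\in\II(G)$, choose $Z$ such that $S=I\cap Z$ has size $o(n)$. By Lemma~\ref{lem:matching} below,
\[
\tau(S)\ge\beta r\min\{|S|,\lfloor\beta n/r\rfloor\}\ge(2K+1)|S|
\]
for large $n$. Since $|I|\le(k-1)n+|S|-\tau(S)$, we obtain $\Stab(2K)$. Now apply Theorem~\ref{thm:trunc} with $\eps=2K$, $t'=t$ and $\alpha=\alpha_{k,t}<1/(t+1)$. Of $\Loc(\alpha_{k,t},r)$, this uses only sets of size at most $Kt$.

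For linear hypergraphs, condition~\eqref{eq:eps} in Theorem~\ref{thm:main} is best possible up to the value of $K$.

\begin{theorem}\label{thm:sharp}
For every $k\ge2$ there is $c>0$ such that, for every sufficiently large prime $r$, there is a linear $r$-regular $k$-partite $k$-graph that satisfies $\Stab(\eps)$ with $\eps=c\log r/r$ and has a class $Z$ for which the cluster expansion of $\log\Xi_{Z,b}$, with $b=n/(10(1+\eps))$, does not converge absolutely.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $K'$ be the constant of Theorem~\ref{thm:trunc}, and put $K=2K'$ and $\eps=K\log r/r$. Take $t=1$ and $t'=1/(\frac12+\delta)<2$, and fix $\alpha\in(0,\frac12]$ with $t'<2(1-\alpha)$. For large $n$, and hence large $r$, every $S\subset Z$ with $|S|\le K'/\eps_*=r/(2\log r)$ satisfies
\[
|N(S)|\ge(k-1)r|S|-\lambda\binom{|S|}2\ge(k-1-\alpha)r|S|.
\]
So Theorem~\ref{thm:trunc} applies. There are $n$ clusters of size $1$ in each class, and by linearity each has weight $\gamma_k^{-r}$.
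\end{proof}

\section{Tools and notation}\label{sec:tools}

Logarithms are natural, and constants hidden in $O(\cdot)$ depend only on $k$ and, where it is present, $\beta$. We put $\kappa=\Delta/r$ and $a(v,v)=0$, and for a function $\omega$ on $V\times V$ we write $\omega(v,X)=\sum_{u\in X}\omega(v,u)$.

We use two standard counting facts. For real $s>0$, the number of subsets of size at most $s$ in a set of size at most $N$ is at most
\begin{equation}\label{eq:binom}
\exp\big(s\log(e+eN/s)\big).
\end{equation}
In a graph whose closed neighbourhoods have size at most $D$, a given vertex lies in at most $D^{2s}$ connected sets of size at most $s$, as one sees by walking around a spanning tree. For $Z_2$ we may take $D=kr^2$.

\subsection{Expansion properties}
The function $\tau$ is monotone and $\tau(S)\le kn$. By regularity, $\tau(S)\ge|S|$.

\begin{lemma}\label{lem:matching}
If $S\subset Z$ satisfies $|N(S)|\ge(k-1-\alpha)r|S|$, then $\tau(S)\ge(1-\alpha)r|S|$ and $w(S)\le\gamma_k^{-(1-\alpha)r|S|}$.
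\end{lemma}

\begin{proof}
List the sets $e\setminus Z$ for the $r|S|$ edges $e$ meeting $S$. A set that meets an earlier one contributes at most $k-2$ new vertices to $N(S)$, so there are at most $\alpha r|S|$ such sets. The others are pairwise disjoint, which gives both bounds.
\end{proof}

\begin{lemma}\label{lem:expand}
If $G$ satisfies $\Stab(\eps)$ and $S\subset Z$ has size at most $n/(10(1+\eps))$, then $\tau(S)\ge(1+\eps)|S|$.
\end{lemma}

\begin{proof}
Suppose that $Y\subset N(S)$ meets all edges meeting $S$ and that $|Y|<(1+\eps)|S|\le n/10$. The complement of the cover $(Z\setminus S)\cup Y$ has size $(k-1)n-(|Y|-|S|)$ and contains at least $|S|$ vertices of every class. This contradicts $\Stab(\eps)$.
\end{proof}

\subsection{Koteck\'y--Preiss condition}

\begin{theorem}[\cite{KP}]\label{thm:KP}
Let $f,g\colon\PP\to[0,\infty)$ satisfy $\sum_{S'\nsim S}w(S')e^{f(S')+g(S')}\le f(S)$ for every polymer $S$. Then the cluster expansion converges absolutely. Moreover, with $g(\Gamma)=\sum_{S'\in\Gamma}g(S')$, the sum of $|w(\Gamma)|e^{g(\Gamma)}$ over all clusters containing a polymer incompatible with $S$ is at most $f(S)$.
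\end{theorem}

\begin{lemma}\label{lem:KPuse}
Let $g\colon\PP_{Z,b}\to[0,\infty)$ satisfy $\sum_{S\ni v}w(S)e^{|S|/r+g(S)}\le1/(kr^3)$ for all $v\in Z$. Then $\sum_\Gamma|w(\Gamma)|e^{g(\Gamma)}\le n/r$.
\end{lemma}

\begin{proof}
A polymer incompatible with $S$ meets the closed neighbourhood of $S$ in $Z_2$, which has at most $kr^2|S|$ vertices. So Theorem~\ref{thm:KP} applies with $f(S)=|S|/r$. Sum its conclusion over all singleton polymers.
\end{proof}

\subsection{Covers}
Here $G$ is any $r$-regular $k$-graph on $kn$ vertices, and $n$ need not be an integer. The \emph{excess} of a cover $C$ is $x=|C|-n$. Since $G$ has $rn$ edges,
\begin{equation}\label{eq:excess}
\sum_{e\in E(G)}(|e\cap C|-1)=rx,
\end{equation}
and all summands are non-negative. A \emph{minimum cover for} $I\in\II(G)$ is a smallest cover disjoint from $I$. For a family $\CC$ of covers, let $\iota(\CC)$ be the number of independent sets that have a minimum cover in $\CC$. Put $c_0=2^{-k}/k$.

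To bound $\iota(\CC)$, it is enough to guess a large part of the cover.

\begin{lemma}\label{lem:guess}
Let $\CC$ be a family of covers of excess $x$, and let $y,z\ge0$. Suppose that there is a random set $B$ with $\Pr(B\subset C\text{ and }|B|\ge n-z)\ge e^{-y}$ for every $C\in\CC$. Then
\[
\iota(\CC)\le2^{(k-1)n}\exp(y+z-c_0x).
\]
\end{lemma}

\begin{proof}
Fix $B$ with $|B|\ge n-z$. We first count the independent sets disjoint from $B$ whose minimum covers have excess $x$. Let $I$ be a uniformly random subset of $V\setminus B$, and start with $D=B$. While some edge is disjoint from $D$, take the first such edge $e$ and reveal $e\cap I$. Abort if $e\subset I$, and otherwise add $e\setminus I$ to $D$. The vertices of $e$ that were revealed earlier lie in $I$, so each step aborts with conditional probability at least $2^{-k}$.

If $I$ is one of the sets being counted, the process ends with a cover disjoint from $I$. It therefore survives at least $(n+x-|B|)/k$ steps. Hence the number of such sets is at most
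\[
2^{kn-|B|}e^{-c_0(n+x-|B|)}\le2^{(k-1)n}e^{z-c_0x}.
\]
Now average over $B$. Every set contributing to $\iota(\CC)$ is counted with probability at least $e^{-y}$.
\end{proof}

The next lemma is a weighted form of the greedy approximation in~\cite{Sap}.

\begin{lemma}\label{lem:confine}
Let $\omega\colon V\times V\to[0,D]$ be symmetric with $\omega(v,V)\le R$ for all $v$, and let $h>0$. For $F\subset V$ put
\[
F^*=\{u:\omega(u,F)\ge D\},\qquad\widehat F=F\cup\{v:\omega(v,F^*)\ge h\}.
\]
Then $|\widehat F|\le(1+R^2/(Dh))|F|$. If $X,Y\subset V$ satisfy $\omega(v,Y)\ge2h$ for all $v\in X$, then there is $F\subset X$ with $|F|\le2D|Y|/h$ and $X\subset\widehat F$.
\end{lemma}

\begin{proof}
The first claim follows from $|F^*|\le R|F|/D$ and $|\widehat F\setminus F|\le R|F^*|/h$. For the second, start with $F=\emptyset$ and keep adding a vertex $v\in X\setminus\widehat F$ while there is one. Each step increases $\sum_{u\in Y}\min\{\omega(u,F),2D\}$ by at least $\omega(v,Y\setminus F^*)\ge h$, and this sum never exceeds $2D|Y|$.
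\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Under the hypotheses of Theorem~\ref{thm:main} with $K\ge3$, we have
\begin{equation}\label{eq:large}
\eps_*r\ge\frac K{\log K}\log r\qquad\text{and}\qquad kn\ge\beta r.
\end{equation}
Thus $\eps_*r$ and $\eps_*n$ are as large as we wish when $K$ is large. Put $c_1=c_0/(160k)$. The following lemma is proved in Section~\ref{sec:KP}.

\begin{lemma}\label{lem:key}
Assume the hypotheses of Theorem~\ref{thm:main}, with $K$ sufficiently large in terms of $k$ and $\beta$.
\begin{enumerate}
\item[(a)] For all $v\in Z\in\ZZ$, we have $\sum_{S\in\PP_{Z,b},\,S\ni v}w(S)e^{c_1\eps_*\tau(S)}\le r^{-5}$.
\item[(b)] At most $2^{(k-1)n}e^{-c_1\eps_*n}$ independent sets meet every class in more than $b$ vertices or meet two classes in at most $n/10$ vertices each.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
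Let $\II_Z$ be the family of independent sets $I$ for which every component of $Z_2[I\cap Z]$ has size at most $b$. By~\eqref{eq:weight}, $|\II_Z|=2^{(k-1)n}\Xi_{Z,b}$. By Lemma~\ref{lem:key}(a) and $\tau(S)\ge|S|$, the number of $I\in\II_Z$ with $|I\cap Z|>n/10$ is at most
\[
2^{(k-1)n}e^{-c_1\eps_*n/10}\prod_{S\in\PP_{Z,b}}\big(1+w(S)e^{c_1\eps_*|S|}\big)
\le2^{(k-1)n}e^{-c_1\eps_*n/10+nr^{-5}}\le2^{(k-1)n}e^{-c_1\eps_*n/20}.
\]
An independent set that does not lie in exactly one of the families $\II_Z$ is counted either here, for some $Z$, or in Lemma~\ref{lem:key}(b). As $\Xi_{Z,b}\ge1$, it follows that
\begin{equation}\label{eq:split}
|\II(G)|=\big(1\pm e^{-c_1\eps_*n/40}\big)\cdot2^{(k-1)n}\sum_{Z\in\ZZ}\Xi_{Z,b}.
\end{equation}

By~\eqref{eq:large}, every polymer satisfies
\begin{equation}\label{eq:f}
|S|/r\le c_1\eps_*\tau(S)/2.
\end{equation}
So Lemma~\ref{lem:key}(a) allows us to apply Lemma~\ref{lem:KPuse} with $g(S)=c_1\eps_*\tau(S)/2$, and the expansion converges absolutely. Since $\tau(S)\ge\max\{|S|,\beta r\}$, every cluster with $\|\Gamma\|>m$ has $g(\Gamma)\ge c_1\beta\eps_*(m+r)/4$. Therefore
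\[
|\log\Xi_{Z,b}-\Lambda_{Z,b}(m)|\le ne^{-c_1\beta\eps_*(m+r)/4},
\]
and the theorem holds with $c=c_1\beta/40$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Let $K\ge16/c_1$ be large enough for the preceding proof with $\beta=\frac12$. Lemma~\ref{lem:matching} gives $\Lnk(\frac12)$, and $\Reg(t')$ gives $r\to\infty$. We may assume that $\eps\le2K$, so that $b\ge t$ for large $n$. Put $s=Kt/\eps_*$ and
\[
g(S)=\frac{t'}{t+1}\min\{|S|,t+1\}\cdot r\log\gamma_k.
\]

If $|S|>s$, then Lemma~\ref{lem:matching}, applied to a subset of size $\lfloor s\rfloor$, gives $\tau(S)\ge rs/4$. Hence $c_1\eps_*\tau(S)/2\ge2tr\ge g(S)$. By~\eqref{eq:f} and Lemma~\ref{lem:key}(a), these polymers contribute at most $r^{-5}$ to the sum in Lemma~\ref{lem:KPuse}.

If $|S|\le s$, then $w(S)e^{g(S)}\le\gamma_k^{-\theta r|S|}$ by Lemma~\ref{lem:matching}, where $\theta=1-\alpha-t'/(t+1)>0$. These polymers contribute at most $\sum_{j\ge1}(ek^2r^4\gamma_k^{-\theta r})^j\le r^{-5}$ for large $r$.

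So Lemma~\ref{lem:KPuse} applies. Every cluster with $\|\Gamma\|>t$ has $e^{g(\Gamma)}\ge\gamma_k^{t'r}\ge n$, whence $|\log\Xi_{Z,b}-\Lambda_{Z,t}(t)|\le1/r$. Since $\eps_*n\to\infty$ by~\eqref{eq:large}, the result follows from~\eqref{eq:split}.
\end{proof}

\section{Verification of the Koteck\'y--Preiss condition}\label{sec:KP}

We group independent sets by their minimum covers. The following container lemma says that an excess of $x$ saves a factor exponential in $x$, whereas a change of $m$ vertices within a known region loses a factor exponential only in $\kappa m$. It is proved in Section~\ref{sec:container}.

\begin{lemma}\label{lem:container}
For every $k\ge2$ there are $\kappa_0,K_0>0$ with the following property. Let $G$ be an $r$-regular $k$-graph on $kn$ vertices with $\kappa\le\kappa_0$. Let $C_0,\Omega\subset V$, $x\ge0$, $m\in\NN$ and $M\ge2$, where $|\Omega|\le Mm$. Let $\CC$ be the family of covers $C$ of excess $x$ with
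\[
|C\triangle C_0|\le m,\qquad C_0\setminus C\subset\Omega,\qquad|C\setminus(C_0\cup\Omega)|\le2x.
\]
Then $\iota(\CC)\le2^{(k-1)n}\exp\big(-c_0x/2+K_0\kappa(m+x)\log M\big)$.
\end{lemma}

Taking $C_0=\emptyset$, $\Omega=V$, $m=kn$ and $M=2$, we find for $\kappa\le\kappa_0$ that
\begin{equation}\label{eq:global}
\iota(\{\text{covers of excess }x\})\le2^{(k-1)n}\exp\big(-c_0x/2+O(\kappa n)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choosing $K\ge1/\kappa_0$, we may assume that $\kappa\le\kappa_0$. Summing~\eqref{eq:global} over $x$ gives $|\II(G)|\le2^{(k-1)N/k}e^{O(1+\kappa N)}$. Finally, $\kappa N\ge1$, because $\Delta N\ge(k-1)r$.
\end{proof}

For the rest of this section, assume the hypotheses of Theorem~\ref{thm:main}. For $v\in Z\in\ZZ$ and an integer $x\ge0$, let $\mathcal A_{v,x}$ be the family of covers $C$ of excess $x$ with $v\in Z\setminus C\in\PP_{Z,b}$. For such a cover, write $A=Z\setminus C$ and $Y=C\setminus Z$. The set $Y$ meets every edge meeting $A$, so Lemma~\ref{lem:expand} gives
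\begin{equation}\label{eq:A}
x=|Y|-|A|\ge\eps|A|\qquad\text{and}\qquad\beta r\le\tau(A)\le|Y|\le2x/\eps_*.
\end{equation}
Let $\mathcal B_x$ be the family of covers $C$ of excess $x$ with $|Z\setminus C|>b$ for all $Z\in\ZZ$. If it is non-empty, then $\Stab(\eps)$ gives
\begin{equation}\label{eq:B}
x\ge\eps b\ge\eps_*n/20.
\end{equation}
In particular, both families are empty unless $x\ge x_0\coloneqq\beta\eps_*r/(20k)$.

\begin{lemma}\label{lem:AB}
If $K$ is sufficiently large, then $\iota(\mathcal A_{v,x})$ and $\iota(\mathcal B_x)$ are at most $2^{(k-1)n}e^{-c_0x/4}$.
\end{lemma}

\begin{proof}
Choose $\kappa_1\le\kappa_0$ small in terms of $k$ and $\beta$, and then $K$ large. We may assume that $x\ge x_0$, which is large by~\eqref{eq:large}. Put $m=\lceil3x/\eps_*\rceil$, so that $|A|+|Y|\le m\le4x/\eps_*$ for every $C\in\mathcal A_{v,x}$.

We first confine $A$ to one of few sets. Let $\omega(u,u')=1$ if $a(u,u')>0$, and $\omega(u,u')=0$ otherwise. By $\Lnk(\beta)$, we have $\omega(u,Y)\ge\beta r$ for all $u\in A$. Apply Lemma~\ref{lem:confine} with $D=1$, $R=kr$ and $h=\beta r/2$, and add $v$ to the resulting set. As $m\ge\beta r$, this gives a set $F$ with $v\in F\subset A$, $|F|\le5m/(\beta r)$ and
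\[
A\subset X\coloneqq Z\cap\widehat F,\qquad|X|=O(m).
\]
Every vertex of $A\setminus F$ is adjacent to $F$ in $Z_2$, and $A$ is $2$-linked. So $F$ is connected in the third power of $Z_2$. By~\eqref{eq:large}, the number of possibilities for $F$, and thus for $X$, is at most
\begin{equation}\label{eq:X}
(kr^2)^{30m/(\beta r)}=\exp\Big(O\Big(\frac{x\log r}{\eps_*r}\Big)\Big)\le e^{c_0x/8}.
\end{equation}

\emph{Case 1: $\kappa\le\kappa_1$.} Then~\eqref{eq:eps} gives $\kappa/\eps_*\le\kappa_1$. For each $X$, put
\[
\Omega=X\cup\{u:a(u,X)\ge r/2\},
\]
so that $|\Omega|=O(m)$. Consider $C\in\mathcal A_{v,x}$ with $A\subset X$. Every $u\in Y\setminus\Omega$ lies in more than $r/2$ edges whose vertex in $Z$ belongs to $C$. Hence $|Y\setminus\Omega|\le2x$ by~\eqref{eq:excess}. Lemma~\ref{lem:container}, with $C_0=Z$ and $M=O(1)$, now yields
\[
\iota(\mathcal A_{v,x})\le e^{c_0x/8}\cdot2^{(k-1)n}\exp\big(-c_0x/2+O(\kappa_1x)\big),
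\]
which suffices. The bound for $\mathcal B_x$ follows from~\eqref{eq:global}, since $\kappa n\le\kappa_1\eps_*n\le20\kappa_1x$ by~\eqref{eq:B}.

\emph{Case 2: $\kappa>\kappa_1$.} Then $\eps\ge K\kappa_1$ is large, and $\eps_*=1$. For $C\in\mathcal A_{v,x}$, the set $Z\setminus C$ has size at most $x/\eps$ and lies in one of the sets $X$, which have size $O(x)$. For $C\in\mathcal B_x$, property $\Stab(\eps)$ provides a class $Z$ with $|Z\setminus C|\le x/\eps$, and $|Z|\le20x$ by~\eqref{eq:B}.

For either family, \eqref{eq:binom} and~\eqref{eq:X} give a list of at most
\[
e^{c_0x/8}\exp\big(O(x\log\eps/\eps)\big)\le e^{c_0x/4}
\]
sets that always includes $Z\cap C$. Let $B$ be a uniformly random member of the list, and apply Lemma~\ref{lem:guess} with $z=x/\eps\le c_0x/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The binary entropy of $1/10$ is less than $0.47$. So the number of vertex sets that meet two classes in at most $n/10$ vertices each is at most
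\begin{equation}\label{eq:two}
k^22^{(k-2)n}2^{0.94n}\le k^22^{(k-1)n}e^{-n/25}.
\end{equation}
If $I$ meets every class in more than $b$ vertices, then its minimum covers lie in some $\mathcal B_x$. Part~(b) therefore follows from~\eqref{eq:B}, \eqref{eq:two} and Lemma~\ref{lem:AB}.

By~\eqref{eq:weight}, the sum in~(a) equals $2^{-(k-1)n}\sum_Ie^{c_1\eps_*\tau(I\cap Z)}$, where $I$ ranges over the independent sets for which $S=I\cap Z$ is a polymer containing $v$.

We claim that each such $I$ has a minimum cover $C$ for which $Z\setminus C$ is $2$-linked. Take any minimum cover $C$ for $I$. Let $A$ be the component of $Z_2[Z\setminus C]$ containing $S$, and let $A'$ be the union of the other components. Then $N(A)\cap N(A')=\emptyset$, so $(C\setminus N(A'))\cup A'$ is a cover disjoint from $I$. It is no larger than $C$, because $|C\cap N(A')|\ge\tau(A')\ge|A'|$. This proves the claim.

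Choose such a cover $C$ for each $I$, and let $x$ be its excess. One of the following holds.
\begin{itemize}
\item $C\in\mathcal A_{v,x}$. Then $c_1\eps_*\tau(S)\le2c_1x\le c_0x/8$ by~\eqref{eq:A}.
\item $C\in\mathcal B_x$. Then $c_1\eps_*\tau(S)\le c_1\eps_*kn\le c_0x/8$ by~\eqref{eq:B}.
\item $|Z'\setminus C|\le b$ for some class $Z'\ne Z$. Then $I$ is counted in~\eqref{eq:two}.
\end{itemize}
By Lemma~\ref{lem:AB}, the sum in~(a) is thus at most
\[
2\sum_{x\ge x_0}e^{-c_0x/8}+k^2e^{c_1kn-n/25}.
\]
By~\eqref{eq:large}, this is at most $r^{-5}$ when $K$ is large.
\end{proof}

\section{Proof of the container lemma}\label{sec:container}

The proof has three steps. We approximate the cover by repeated sampling, remove the wrong vertices from the approximation, and enlarge what remains until it covers almost all edges.

For the last step we adapt the container algorithm of Kleitman and Winston~\cite{KW}, in the hypergraph form of Balogh, Morris, and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. The point of our version is that its bound depends on the size of the cover and not on the number of vertices.

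\begin{lemma}\label{lem:smallcover}
For all $j\in\NN$ and $\delta>0$ there is $c>0$ such that for every $\zeta>0$ there is $\eta>0$ with the following property. Let $R,T>0$, and let $H$ be a $j$-graph, possibly with repeated edges, with at least $\delta RT$ edges, degrees at most $R$, and codegrees at most $\eta R$. Then there is a family of at most $e^{\zeta T}$ sets, each of size at least $cT$, such that every cover of $H$ of size at most $T$ contains one of them.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$, take the set of non-isolated vertices and $c=\delta$.

Let $j\ge2$, and put $\lambda=64j^2/\delta^2$ and $\delta'=\delta/(8\lambda)$. Let $c'$ and $\eta'$ be given by induction for $j-1$, $\delta'$ and $\zeta/2$. Put $c=\min\{\delta/4,c'\}$, which does not depend on $\zeta$. Choose $0<p\le\delta^2/(64j)$ with $2p\log(e+ej/(\delta p))\le\zeta/2$, and put $\eta=\min\{\lambda p,2\lambda p\eta',\delta p/2\}$.

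Let $D$ be a cover of size at most $T$, and let $U$ be the set of vertices of degree at least $\delta R/2$. Then $H$ has at most $RT$ edges, so $|U|\le2jT/\delta$. Since $D\setminus U$ meets at most $\delta RT/2$ edges, $|D\cap U|\ge\delta T/2$. If $T<1/p$, then every vertex outside $D$ has degree at most $T\eta R<\delta R/2$. In that case $U\subset D$, and the family $\{U\}$ works. So assume that $T\ge1/p$.

We build sets $F\subset U\setminus D$ and $B\subset U\cap D$ and a $(j-1)$-graph $H'$, all initially empty. A vertex is \emph{saturated} if its degree in $H'$ is at least $\lambda pR$. An edge of $H$ is \emph{available} if it contains no saturated vertex and no vertex of $F$. Process the vertices $v\in U$ in a fixed order, as follows.
\begin{itemize}
\item If $v$ lies in fewer than $\delta R/4$ available edges, skip it.
\item Otherwise, if $v\in D$, add $v$ to $B$.
\item Otherwise, add $e\setminus\{v\}$ to $H'$ for each available edge $e\ni v$, and add $v$ to $F$.
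\end{itemize}
Stop when $|F|=\lceil pT\rceil$ or when $U$ is exhausted. The final set $F$ determines the whole run, and in particular $B$ and $H'$. As $|F|\le2pT$, there are at most $e^{\zeta T/2}$ possibilities for it by~\eqref{eq:binom}.

At the end, $H'$ has at most $2pTR$ edges, so at most $2jT/\lambda$ vertices are saturated. Hence at most $(2j/\lambda+2p)TR$ edges are unavailable. Each skipped vertex lies in more than $\delta R/4$ of them, so at most $(8j/\delta)(j/\lambda+p)T\le\delta T/4$ vertices are skipped. If $U$ was exhausted, then $|B|\ge\delta T/4$, and we put $B$ into our family.

Otherwise $|F|=\lceil pT\rceil$. Put $R'=2\lambda pR$. Then $H'$ has at least $pT\delta R/4=\delta'R'T$ edges, and its degrees are at most $\lambda pR+\eta R\le R'$. Each edge of $H$ is used at most once, so the codegrees of $H'$ are at most $\eta R\le\eta'R'$. Moreover, $D$ covers $H'$. We put into our family the at most $e^{\zeta T/2}$ sets that induction provides for $H'$.
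\end{proof}

Sparse random samples are used for graphs in~\cite{Sap} and, in an entropy argument, in~\cite{HP}. The estimate for a single sample in Step~1 below is Maurey's empirical method~\cite{Pis}. Each round samples only the error left by the previous one, so the total cost is a geometric series. This is what saves a logarithm over~\cite{JPP}.

\begin{proof}[Proof of Lemma~\ref{lem:container}]
Put $y=x+\kappa m$. We construct a random set $B$ for Lemma~\ref{lem:guess} by a sequence of random guesses, none of which uses knowledge of $C$. If an instruction cannot be carried out, we return $B=\emptyset$. Fix $C\in\CC$. The \emph{cost} of a guess is minus the logarithm of the probability that it succeeds, given that all earlier guesses have succeeded.

\smallskip
\emph{Step 1: approximation.} Let $C'=C\cap(C_0\cup\Omega)$. Then $C'\triangle C_0\subset\Omega$ and $|C\setminus C'|\le2x$. Define
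\[
h(v)=\sum_{e\ni v}(|e\cap C'|-1)=r\,\mathbf 1_{C'}(v)+a(v,C')-r.
\]
By~\eqref{eq:excess}, $\sum_v|h(v)|\le3krx$, so all but at most $12kx$ vertices satisfy $|h(v)|<r/4$. Such a vertex has $a(v,C')<r/4$ if $v\in C'$, and $a(v,C')>3r/4$ otherwise. For $\varphi\colon V\to\mathbb R$, put
\[
[\varphi]=(C_0\setminus\Omega)\cup\{v\in\Omega:\varphi(v)<r/2\}.
\]
It follows that $[\varphi]\triangle C'\subset\Omega$ and
\begin{equation}\label{eq:round}
|[\varphi]\triangle C'|\le12kx+|\{v:|\varphi(v)-a(v,C')|>r/4\}|.
\end{equation}

We maintain a set $D$ and an integer $\mu\le|\Omega|$ with $D\triangle C'\subset\Omega$ and $|D\triangle C'|\le\mu$, starting from $D=C_0$ and $\mu=\min\{m,|\Omega|\}$. If $\mu<48ky$, we stop with $C_1=D$. Otherwise, if $\mu<1/(4\kappa)$, we stop with $C_1=[a(\cdot,D)]$. In that case $|a(v,D)-a(v,C')|\le\mu\Delta<r/4$ for all $v$, so $|C_1\triangle C'|\le12kx$ by~\eqref{eq:round}.

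If we have not stopped, let $s=\lceil128k\kappa\mu\rceil=O(\kappa\mu)$. Choose $u_1,\dots,u_s\in\Omega$ and $\sigma_1,\dots,\sigma_s\in\{-1,0,1\}$ uniformly and independently, and put
\[
\varphi(v)=a(v,D)+\frac\mu s\sum_{i=1}^s\sigma_i\,a(v,u_i).
\]
Replace $D$ by $[\varphi]$ and $\mu$ by $\lfloor\mu/2\rfloor$. This round succeeds if $|[\varphi]\triangle C'|\le\mu/2$.

To estimate its cost, fix a set $E$ of size $\mu$ with $D\triangle C'\subset E\subset\Omega$. With probability $(\mu/(3|\Omega|))^s$, we have $u_i\in E$ and $\sigma_i=\mathbf 1_{C'}(u_i)-\mathbf 1_D(u_i)$ for all $i$. Conditioned on this, the $u_i$ are independent and uniform in $E$. Hence $\varphi(v)$ has mean $a(v,C')$, and
\[
\sum_v\operatorname{Var}\varphi(v)\le\frac\mu s\sum_{u\in E}\sum_va(v,u)^2\le\frac{\mu^2kr\Delta}s\le\frac{\mu r^2}{128}.
\]
By Chebyshev's inequality, the last term in~\eqref{eq:round} has conditional mean at most $\mu/8$. It is therefore at most $\mu/4$ with conditional probability at least $1/2$. As $12kx\le\mu/4$, the round then succeeds. So its cost is at most $s\log(6Mm/\mu)$.

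The function $\mu\log(6Mm/\mu)$ is increasing on $(0,m]$, and $\mu\le2^{-i}m$ after $i$ rounds. The total cost of Step~1 is thus
\[
O\Big(\kappa m\sum_{i\ge0}2^{-i}\log(6M2^i)\Big)=O(\kappa m\log M).
\]
On success, $C_1\setminus C\subset\Omega$ and $|C_1\triangle C|\le48ky+2x\le50ky$.

\smallskip
\emph{Step 2: removing wrong vertices.} Let $W=\{v\in C_1:a(v,C_1)>r/2\}$, which is determined by $C_1$. By~\eqref{eq:excess},
\[
\sum_{v\in C_1}a(v,C_1)\le\sum_e|e\cap C|(|e\cap C|-1)+2kr|C_1\setminus C|=O(ry),
\]
so $|W|=O(y)$. Put $X=C_1\setminus(C\cup W)\subset\Omega$ and $Y=C\setminus C_1$. Since $C$ is a cover, every $v\in X$ has $a(v,C)\ge r$, and therefore $a(v,Y)\ge r/2$.

Lemma~\ref{lem:confine}, with $\omega=a$ and with $\Delta$, $kr$, $r/4$ as $D$, $R$, $h$, gives $F\subset X$ such that
\[
|F|\le400k\kappa y,\qquad X\subset\widehat F,\qquad|\widehat F|\le(1+4k^2/\kappa)|F|=O(y).
\]
Guess $F$ uniformly among the subsets of $\Omega$ of size at most $400k\kappa y$. As $|\Omega|/(\kappa y)\le M/\kappa^2$, the cost is $O(\kappa y\log(M/\kappa))$ by~\eqref{eq:binom}. For small $\kappa_0$, this is at most $c_0y/8+O(\kappa y\log M)$. On success, $C_2=C_1\setminus(W\cup\widehat F)$ satisfies
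\[
C_2\subset C\qquad\text{and}\qquad|C\setminus C_2|\le T\coloneqq K_2y,
\]
where $K_2$ depends only on $k$.

\smallskip
\emph{Step 3: enlarging.} Put $\delta=c_0/(8K_2)$. Let $c$ be given by Lemma~\ref{lem:smallcover} for $k$ and $\delta$, let $\eta$ be given by it for $\zeta=c\delta$, and assume that $\kappa_0\le\eta$. Start with $B=C_2$, and repeat the following at most $1/c$ times. Let $H$ consist of the edges disjoint from $B$. If $H$ has fewer than $\delta rT$ edges, stop. Otherwise, add to $B$ a uniformly random member of the family that Lemma~\ref{lem:smallcover} provides for $H$ and $R=r$.

As long as $B\subset C$, the set $C\setminus B$ is a cover of $H$ of size at most $T$. So, at cost at most $\zeta T$, a round adds at least $cT$ new vertices, all of them in $C$. This can happen at most $1/c$ times. At total cost at most $\zeta T/c=c_0y/8$, we thus reach a set $B\subset C$ that misses fewer than $\delta rT$ of the $rn$ edges. By regularity, $|B|\ge n-\delta T=n-c_0y/8$.

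\smallskip
Adding up the costs and applying Lemma~\ref{lem:guess} with $z=c_0y/8$, we obtain
\[
\iota(\CC)\le2^{(k-1)n}\exp\big(-c_0x+3c_0y/8+O(\kappa(m+y)\log M)\big).
\]
Since $y=x+\kappa m$, the lemma follows.
\end{proof}

\section{Concluding remarks}

For fixed $k$, $\beta$ and $r$, Theorem~\ref{thm:main} gives a fully polynomial-time approximation scheme in the usual way~\cite{HPR,JKP}. For relative error $\rho$, take $m=O(\eps_*^{-1}\log(n/\rho))$, list the clusters of size at most $m$, and compute each $w(S)$ by running through the subsets of $N(S)$. If $\rho$ is exponentially small in $n$, use brute force. For $k=2$, this lowers the expansion required in~\cite[Theorem~1]{JPP} from $K\log^2r/r$ to $K\log r/r$.

Property $\Stab$ follows from a spectral gap. Suppose that all eigenvalues of the matrix $(a(u,v))$ on the orthogonal complement of the class indicators are at least $-(1-\delta)r$. Let $C$ be a cover of excess $x$ and density $p_Z$ in $Z$, and put $f=\mathbf 1_C-\sum_Zp_Z\mathbf 1_Z$. Then~\eqref{eq:excess} and $\sum_Zp_Z\ge1$ give
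\[
(k-1)rx\ge\sum_e(|e\cap C|-1)^2\ge\sum_e\Big(\sum_{v\in e}f(v)\Big)^2\ge\delta rn\sum_Zp_Z(1-p_Z)\ge\delta r\min_Z|Z\setminus C|.
\]
So $G$ satisfies $\Stab(\delta/(k-1))$.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:trunc} use only that $|V|=kn$ and that $\ZZ$ is a non-empty family of disjoint sets, each meeting every edge exactly once. Both theorems therefore hold for non-partite $k$-graphs with such a family, where $\Lnk$ refers to the vertices in its members. This partly addresses another question from~\cite{AGJ}.

Some questions remain. Theorem~\ref{thm:sharp} concerns convergence in the linear case. We have not shown that the term $\Delta/r$ in~\eqref{eq:eps} is necessary, nor that the local condition in Theorem~\ref{thm:trunc} is optimal. Our argument also does not give the constant conjectured in~\cite{CPST} for Theorem~\ref{thm:upper}.

\begin{thebibliography}{99}
\bibitem{AGJ} P.~Arras, F.~Garbe, and F.~Joos, \emph{Asymptotically enumerating independent sets in regular $k$-partite $k$-uniform hypergraphs}, arXiv:2412.14845 (2024).
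\bibitem{BS} A.~E. Balobanov and D.~A. Shabanov, \emph{On the number of independent sets in simple hypergraphs}, Math. Notes \textbf{103} (2018), 33--41.
\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.
\bibitem{CFGY} A.~Chang, L.~Fang, G.~Gao, and C.~Yang, \emph{Independent sets in regular uniform hypergraphs}, arXiv:2611.15486 (2026).
\bibitem{CPST} E.~Cohen, W.~Perkins, M.~Sarantis, and P.~Tetali, \emph{On the number of independent sets in uniform, regular, linear hypergraphs}, European J. Combin. \textbf{99} (2022), Paper No. 103401.
\bibitem{CEGK} M.~Collares, J.~Erde, A.~Geisler, and M.~Kang, \emph{Counting independent sets in expanding bipartite regular graphs}, arXiv:2503.22255 (2025).
\bibitem{FV} S.~Friedli and Y.~Velenik, \emph{Statistical mechanics of lattice systems}, Cambridge University Press, 2017.
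\bibitem{HP} D.~Hadas and R.~Peled, \emph{On the critical fugacity of the hard-core model on regular bipartite graphs}, arXiv:2603.27144 (2026).
\bibitem{HPR} T.~Helmuth, W.~Perkins, and G.~Regts, \emph{Algorithmic Pirogov--Sinai theory}, Probab. Theory Related Fields \textbf{176} (2020), 851--895.
\bibitem{JKP} M.~Jenssen, P.~Keevash, and W.~Perkins, \emph{Algorithms for \#BIS-hard problems on expander graphs}, SIAM J. Comput. \textbf{49} (2020), 681--710.
\bibitem{JMP} M.~Jenssen, A.~Malekshahian, and J.~Park, \emph{A refined graph container lemma and applications to the hard-core model on bipartite expanders}, arXiv:2411.03393 (2024).
\bibitem{JP} M.~Jenssen and W.~Perkins, \emph{Independent sets in the hypercube revisited}, J. Lond. Math. Soc. \textbf{102} (2020), 645--669.
\bibitem{JPP} M.~Jenssen, W.~Perkins, and A.~Potukuchi, \emph{Approximately counting independent sets in bipartite graphs via graph containers}, Random Structures Algorithms \textbf{63} (2023), 215--241.
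\bibitem{KW} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.
\bibitem{KS} A.~D. Korshunov and A.~A. Sapozhenko, \emph{The number of binary codes with distance $2$}, Problemy Kibernet. \textbf{40} (1983), 111--130.
\bibitem{KP} R.~Koteck\'y and D.~Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. \textbf{103} (1986), 491--498.
\bibitem{Pis} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique, Exp.~5.
\bibitem{Sap} A.~A. Sapozhenko, \emph{On the number of connected subsets with given cardinality of the boundary in bipartite graphs}, Metody Diskret. Analiz. \textbf{45} (1987), 42--70.
\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.
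\bibitem{SSS} A.~Semchankau, D.~Shabanov, and I.~Shkredov, \emph{Number of $A+B\ne C$ solutions in abelian groups and application to counting independent sets in hypergraphs}, arXiv:2012.13433 (2020).
\end{thebibliography}

\section*{Appendix}

The example for Theorem~\ref{thm:sharp} consists of many loosely attached blocks, all adjacent to one vertex.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Consider the $k$-graph with classes $\{j\}\times\mathbb F_r$, for $j\in[k]$, and edges $\{(j,y+jz):j\in[k]\}$, for $y,z\in\mathbb F_r$. In it, any two vertices of different classes lie in exactly one edge. Put
\[
q=\lfloor\sqrt r\rfloor\qquad\text{and}\qquad\ell=\lfloor(\log_2q-3)/k\rfloor.
\]
Take disjoint copies $D_0,\dots,D_q$ of this $k$-graph, and fix a vertex $u$ in the second class of $D_0$.

A \emph{$j$-switch} takes an edge of $D_0$ and an edge of some $D_i$, $i\ge1$, and exchanges their vertices in class $j$. For each $i\in[q]$ and $j\in[k]$, perform $\ell$ \emph{ordinary} $j$-switches between $D_0$ and $D_i$. For each $i\in[q]$, also perform one \emph{special} $2$-switch, whose edge in $D_0$ contains $u$. Only $o(r)$ edges are used. So we can choose them to be pairwise disjoint, except that the special edges of $D_0$ share $u$.

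The resulting $k$-graph $G$ is $r$-regular and $k$-partite, with classes $Z^1,\dots,Z^k$ of order $n=(q+1)r$. It is linear, because every vertex outside $D_0$ lies in at most one new edge.

\smallskip
\emph{Stability.} We show that $G$ satisfies $\Stab(\ell/r)$. Let $C$ be a cover of excess $x$, and put $C_i=C\cap V(D_i)$. We claim that if $C_i$ contains no class of $D_i$, then $|C_i|\ge r+r/(4k)$.

Suppose first that $C_i$ contains at least half of some class. A vertex of that class outside $C_i$ has kept $r-o(r)$ of its edges, so $|C_i|\ge3r/2-o(r)$. Otherwise, the densities $p_j$ of $C_i$ in the classes are all below $1/2$. Let $X=|e\cap C_i|$ for a uniformly random original edge $e$ of $D_i$. Then $\Pr(X=0)=o(1)$, so $p\coloneqq\mathbb EX=|C_i|/r\ge1-o(1)$. The vertices of $e$ are pairwise independent, so
\[
k(p-1)+o(1)\ge\mathbb E[X(X-1)]=p^2-\sum_jp_j^2\ge p\big(p-\tfrac12\big)\ge\tfrac12-o(1).
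\]
This proves the claim.

In particular, $|C_i|\ge r$ for all $i$. If some $C_i$ contains no class of $D_i$, then $x\ge r/(4k)\ge(\ell/r)n$, and we are done. Otherwise, choose for each $i$ a class $j_i$ of $D_i$ contained in $C_i$, and let $d$ be the number of $i$ with $j_i\ne j_0$. For each such $i$, each of the $\ell$ ordinary $j_i$-switches with $D_i$ creates an edge that avoids all chosen classes. These $d\ell$ edges are pairwise disjoint, so
\[
x\ge d\ell\ge(\ell/r)\,|Z^{j_0}\setminus C|,
\]
as required.

\smallskip
\emph{Divergence.} Let $Z=Z^1$. For $i\in[q]$, let $v_i$ be the vertex of $Z\cap V(D_i)$ that became a neighbour of $u$ in the special switch. Every set $S$ with $v_i\in S\subset Z\cap V(D_i)$ is $2$-linked and has size at most $r\le b$, so it is a polymer. The edges meeting $S$ are covered by the second class of $D_i$ together with at most $k\ell+1$ further vertices outside $Z$. Hence $w(S)\ge2^{-r-k\ell-1}$, and the total weight of these polymers is
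\[
W\ge q\cdot2^{r-1}\cdot2^{-r-k\ell-1}\ge2.
\]
They all have $u$ in their neighbourhood, so they are pairwise incompatible. A cluster formed by $j$ of them has a complete incompatibility graph, and its weight is $(-1)^{j-1}/j$ times the product of their weights. Therefore $\sum_\Gamma|w(\Gamma)|\ge\sum_{j\ge1}W^j/j=\infty$.
\end{proof}

\end{document}
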